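# $k$-means++: $O(k)$ more steps yield a $(4+\varepsilon)$-approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattanzi and Sohler (ICML 2019) and Choo, Grunau, Portmann and Rozhoň (ICML 2020) showed that a short local search turns $k$-means++ into a constant-factor approximation. The best published constant for their procedure is $26.64$. Swapping many centers at once lowers it to $9+\varepsilon$, but the known algorithms then need time $k^{\mathrm{poly}(1/\varepsilon)}$, and ordinary local search cannot go below $9$. We give a local search that overcomes both obstacles. For every fixed $\varepsilon>0$, it performs $O(k)$ steps after $k$-means++, runs in total time $O(ndk\log k)$, and returns exactly $k$ centers whose expected cost is at most $4+\varepsilon$ times the optimum.

## 1 Introduction

In the $k$-means problem we are given points $P=(x_1,\dots,x_n)$ in $\mathbb R^d$ and an integer $2\le k\le n$. We look for $k$ centers $C\subseteq\mathbb R^d$ that minimize

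$$\mathrm{cost}_P(C)=\sum_{i=1}^n\min_{c\in C}\|x_i-c\|^2 .$$

The minimum is denoted by $OPT$. Both $k$ and $d$ are part of the input.

The algorithms with the best guarantees for this problem are not the fast ones. The best published polynomial-time ratio is $11/3+\varepsilon$ [BGH+26]. It comes from linear programming, combined with reductions whose exponents grow with $1/\varepsilon$.

In practice one runs $k$-means++ [AV07], which takes $O(ndk)$ time and is an $O(\log k)$-approximation in expectation. It picks centers by *$D^2$-sampling*: a point is drawn with probability proportional to its current cost. Lattanzi and Sohler [LS19] followed it with `LocalSearch++`, which repeatedly $D^2$-samples a point and tries to swap it for a center. Choo et al. [CGPR20] proved that $O(k)$ such steps, and hence $O(ndk\log k)$ time, give a constant approximation.

How small can the constant be at this speed? Beretta, Cohen-Addad, Lattanzi and Parotsidis [BCLP23] bounded the ratio of `LocalSearch++` by $26.64$. With $p$ simultaneous swaps, at a running time of $\widetilde O(ndk^{2p})$, their bound falls below $10.48$ for large $p$. A still slower variant reaches $9+\varepsilon$. This matches the locality gap of local search with swaps of bounded size [KMN+04].

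### 1.1 Our contribution

We show that the running time of [CGPR20] suffices for the ratio $4+\varepsilon$.

**Theorem 1 (Main theorem).** *Let $0<\varepsilon\le1$. Algorithm 3, with a suitable $\delta=\Theta(\varepsilon)$, returns $k$ centers $C$ with*

$$\mathbf E[\mathrm{cost}_P(C)]\le(4+\varepsilon)\,OPT .$$

*It performs at most $f(\varepsilon)\,k$ local search steps and $f(\varepsilon)\cdot O(ndk\log k)$ arithmetic operations, where $f(\varepsilon)=2^{O(\varepsilon^{-1}\log(2/\varepsilon))}$.*

The theorem makes no assumption on the input and uses no extra centers. It does not improve the best ratio attainable in unrestricted polynomial time. It brings an algorithm with the speed of $k$-means++ close to that ratio.

The algorithm has one parameter $\delta\le 1/3$, with $1/\delta$ an integer. We set

$$p=1/\delta,\qquad K=24/\delta^3,\qquad \Lambda=2p\,(pK/\delta^2)^p,\qquad \ell=\Lambda k/\delta,\qquad T=1/\delta^2 .$$

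The local search runs on a displaced copy $Y=(y_1,\dots,y_n)$ of the input. The *cell* $V_c$ of a center $c$ consists of the indices $i$ for which $c$ is the center nearest to $y_i$. The cost of this cell is $A_c=\sum_{i\in V_c}\|y_i-c\|^2$.

> **Algorithm 1: `Prune`$(Y,S)$**, for a set $S$ of at most $k+p$ centers
>
> While $|S|>k$:
> 1. For each $c\in S$, compute $\mathrm{loss}(c)=\mathrm{cost}_Y(S\setminus\{c\})-\mathrm{cost}_Y(S)$ and $\mathrm{score}(c)=\mathrm{loss}(c)+\delta A_c$.
> 2. Let $X$ consist of the $\min\{K,|S|\}$ centers of lowest score.
> 3. Choose $h\in\{1,\dots,|S|-k\}$ uniformly, and delete from $S$ a uniformly random $h$-element subset of $X$.
>
> Return $S$.

> **Algorithm 2: One step of `CellSearch++`$(Y,C)$**
>
> 1. Let $A=\mathrm{cost}_Y(C)$. If $A=0$, return $C$.
> 2. Choose $c\in C$ with probability $\frac12\left(\frac1k+\frac{A_c}{A}\right)$. If $A_c=0$, return $C$.
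> 3. Choose $s\in\{1,\dots,p\}$ uniformly. Draw $j_1,\dots,j_s\in V_c$ independently, each equal to $j$ with probability $\|y_j-c\|^2/A_c$.
> 4. Let $C'=$ `Prune`$(Y,\,C\cup\{y_{j_1},\dots,y_{j_s}\})$.
> 5. Return $C'$ if $\mathrm{cost}_Y(C')<A$, and $C$ otherwise.

> **Algorithm 3: The complete algorithm**
>
> 1. Compute a constant approximation $C^\circ$ by $k$-means++ and `LocalSearch++` (Fact 4). Set $u_{0,i}=0\in\mathbb R^d$ for all $i$.
> 2. For each round $t=0,\dots,T-1$:
>    - Let $Y_t=(x_i+u_{t,i})_{i\le n}$.
>    - Choose $\tau\in\{0,\dots,\ell-1\}$ uniformly. Starting from $C^\circ$, run $\tau$ steps of `CellSearch++` on $Y_t$. Call the result $C_t$.
>    - For each $i$, let $c_t(i)\in C_t$ be the center nearest to $x_i+u_{t,i}$, and set
>    $$r_{t,i}=x_i-c_t(i),\qquad u_{t+1,i}=u_{t,i}+\delta\,(r_{t,i}-3u_{t,i}).$$
> 3. Return the solution $C_t$ of least cost on $P$.

### 1.2 Related work

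The closest work is [BCLP23]. Its $p$-swap step samples $p$ points from the whole input and tries all sets of $p$ centers for deletion. Each of these two choices costs a factor $k^{p-1}$. That paper also reports good experimental results for deleting centers greedily, as a heuristic. Algorithm 1 is a randomized relative of that heuristic for which we prove a guarantee. Huang et al. [HFH+23] obtain the ratio $50(1+1/p)+\varepsilon$ with $p$ swaps, again with an exponent of $k$ that grows with $p$.

Among slower algorithms, the ratio $4+\varepsilon$ was first reached by Charikar et al. [CCG+26] through dual fitting. It was then improved to $3+\ln2+\varepsilon$ [ACC+26] and to $11/3+\varepsilon$ [BGH+26]. In the other direction, Jiang et al. [JJLL25] give an $O(c)$-approximation whose running time grows like $n^{1+1/c}$. This is faster than ours for large $k$, but it does not aim at a small constant.

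Several of our tools are standard. Test swaps and lonely centers go back to [AGK+04, KMN+04], and our grouping of swaps follows [GT08, BCLP23]. The telescoping argument in Lemma 13 is the usual one for online gradient methods [Zin03]. We claim no priority for the general idea of running local search on displaced points. The main new ingredient is a step that, in time independent of $k$ up to a logarithm, makes the progress of a full multi-swap search.

### 1.3 Our method, in a nutshell

Three ideas are combined.

**The points of a useful swap lie in one cell.** The usual analysis assigns each optimal cluster to the current center nearest to its centroid. We instead pick a uniformly random point of the cluster, and assign the cluster to the center serving that point. The same point acts as the new center of the cluster. Clusters that must be swapped in together then have their new centers in a common cell, where $D^2$-sampling finds them.

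**The centers to delete can be found among the cheapest few.** Suppose that the analysis wants to delete a set $D$. Either a member of $D$ is among the $K$ cheapest centers, and we can guess it, or some subset of the $K$ cheapest centers is almost as good as $D$.

**Displacements cancel the cross term.** Let $r$ list the vectors from the current centers to their points, and let $e$ list the same vectors for the optimum. Without displacements, the first two ideas lead to roughly

$$\|r\|^2\le4\|e\|^2-2\langle r,e\rangle .$$

Cauchy–Schwarz then gives $(1+\sqrt5)^2<10.48$, the bound of [BCLP23]. However, the cross term is linear in $r$. Algorithm 3 pushes each point away from the centers that served it in earlier rounds. This cancels the cross term on average over the rounds, although $e$ is unknown.

Section 2 fixes notation. Section 3 contains the analysis, with two proofs postponed to Appendix A.

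## 2 Preliminaries

Centers are labeled objects, so two of them may have the same location. Ties between nearest centers are broken in favor of the older center. Thus inserting centers only shrinks the existing cells, and deleting centers only enlarges the remaining ones.

For $Q\subseteq[n]$ we write $\mathrm{cost}_Y(Q,C)=\sum_{i\in Q}\min_{c\in C}\|y_i-c\|^2$. We omit $Y$ when it is clear, and omit braces around a single center. Given $Y$ and $C$, let $c(i)$ be the center whose cell contains $i$, and let $d_i=\|y_i-c(i)\|^2$.

We use the following well-known identity.

**Lemma 2.** *Let $Q\ne\emptyset$ and $\mu_Q=\frac1{|Q|}\sum_{i\in Q}y_i$. For every $z\in\mathbb R^d$,*

$$\mathrm{cost}(Q,z)=\mathrm{cost}(Q,\mu_Q)+|Q|\,\|z-\mu_Q\|^2 .$$

Fix an optimal partition $\mathcal Q$ of $[n]$ for the input $P$ into exactly $k$ nonempty *clusters*. Let $Q(i)$ be the cluster that contains $i$. We use this same partition for every displaced copy $Y$, although it need not be optimal there. Centroids $\mu_Q$ are taken in $Y$.

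The following quantity connects the two halves of the analysis.

**Definition 3 (Gap).** For points $Y$ and $k$ centers $C$, let

$$A=\sum_i d_i,\qquad \Phi=\sum_i\|y_i-\mu_{Q(i)}\|^2,\qquad \Gamma=\sum_i\|\mu_{Q(i)}-c(i)\|^2 .$$

Define $\mathrm{gap}(Y,C)=2A-3\Phi-\Gamma$.

The inequality $\|a+b\|^2\le2\|a\|^2+2\|b\|^2$ gives $\Gamma\le2A+2\Phi$.

## 3 Analysis

The only outside result that we need is the starting solution.

**Fact 4 ([CGPR20], Theorem 1 and concluding remarks; [AV07] for bounded $k$).** *There is an absolute constant $\alpha\ge1$ such that, using $k$-means++ and $O(k)$ steps of `LocalSearch++`, one can compute in time $O(ndk\log k)$ a set $C^\circ$ of $k$ centers with $\mathbf E[\mathrm{cost}_P(C^\circ)]\le\alpha\,OPT$.*

Section 3.1 shows that a large gap implies the existence of good swaps. Section 3.2 shows that `CellSearch++` finds comparable swaps, so each round ends with a small expected gap. Section 3.3 shows that a small average gap implies a small average cost on $P$.

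### 3.1 Structural analysis

Fix $Y$ and a set $C$ of $k$ centers. The random construction below is used only in the analysis.

For each cluster $Q$, choose a *pivot* $j_Q\in Q$ uniformly and independently. Define

$$c_Q=c(j_Q),\qquad G_c=\{Q\in\mathcal Q:c_Q=c\},\qquad m_j=|Q(j)|\,d_j .$$

**Definition 5 (Lonely, replaceable and kept centers).** A center $c$ is *lonely* if $G_c=\emptyset$. It is *replaceable* if $1\le|G_c|\le p$ and $m_{j_Q}>\delta^2A_c$ for all $Q\in G_c$. Every other center is *kept*.

For each kept center $c$, we mark some clusters of $G_c$ as *skipped*.

- **(a)** If $|G_c|>p$, skip one cluster $Q\in G_c$ that minimizes $\mathrm{cost}(Q,C)$.
- **(b)** If $|G_c|\le p$, skip one cluster $Q\in G_c$ with $m_{j_Q}\le\delta^2A_c$. Such a cluster exists because $c$ is not replaceable.
- **(c)** In either case, also skip every other $Q\in G_c$ with $m_{j_Q}\le\delta^2A/k$.

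We now form *test swaps*. A test swap $M$ has a set $\mathcal Q_M$ of clusters and a set $D_M\subseteq C$ of the same size. It inserts the points $y_{j_Q}$ for $Q\in\mathcal Q_M$ and deletes $D_M$. There are two kinds.

- For each replaceable $c$, take $\mathcal Q_M=G_c$. Let $D_M$ consist of $c$ and $|G_c|-1$ lonely centers.
- For each kept $c$ and each $Q\in G_c$ that is not skipped, take $\mathcal Q_M=\{Q\}$. Let $D_M$ consist of one lonely center.

A non-lonely center $c$ uses at most $|G_c|-1$ lonely centers. Since $\sum_c|G_c|=k=|C|$, the number of lonely centers equals $\sum_{c:\,G_c\neq\emptyset}(|G_c|-1)$. We can therefore choose the sets $D_M$ pairwise disjoint. Every cluster that is not skipped belongs to exactly one test swap.

Let $V_M=\bigcup_{c\in D_M}V_c$, and let $\rho_i=\|y_i-c_{Q(i)}\|^2-d_i\ge0$. Define

$$g_M=\sum_{Q\in\mathcal Q_M}\big(\mathrm{cost}(Q,C)-\mathrm{cost}(Q,y_{j_Q})\big)-\sum_{i\in V_M}\rho_i ,$$

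$$w_M=\sum_{i\in V_M}\Big(\|y_i-c_{Q(i)}\|^2+\|y_i-y_{j_{Q(i)}}\|^2\Big).$$

**Lemma 6.** *Let $C_M$ be the result of applying the test swap $M$ to $C$. Then*

$$\mathrm{cost}(C_M)\le A-g_M\qquad\text{and}\qquad\mathrm{cost}(V_M,C_M)\le w_M .$$

*Proof.* If $Q\in\mathcal Q_M$, then $y_{j_Q}\in C_M$. If $Q\notin\mathcal Q_M$, then $c_Q\in C_M$. Indeed, $c_Q$ is not lonely, and a non-lonely center $c$ lies in $D_M$ only if $\mathcal Q_M=G_c$. These two facts give the second inequality.

For the first, serve each cluster of $\mathcal Q_M$ by its pivot. Serve each remaining $i\in V_M$ by $c_{Q(i)}$, at an extra cost of $\rho_i$. All other points keep their centers. The bound follows because every $\rho_i$ is nonnegative. ∎

Together, the test swaps gain almost the whole gap. The term $3\delta w_M$ in the next lemma will pay for using `Prune` instead of deleting $D_M$.

**Lemma 7.** *With the expectation taken over the pivots,*

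$$\mathbf E\Big[\sum_M(g_M-3\delta w_M)\Big]\ge\mathrm{gap}(Y,C)-17\delta(A+\Phi).$$

*Proof.* Let $J=\sum_Q\mathrm{cost}(Q,y_{j_Q})$ and $R=\sum_Q\mathrm{cost}(Q,c_Q)$. The pivots are uniform, so Lemma 2 gives

$$\mathbf E[J]=2\Phi,\qquad\mathbf E[R]=\Phi+\Gamma .$$

We first bound the gain that is lost by skipping. The clusters skipped under (a) have total current cost at most $A/p=\delta A$.

For any cluster $Q$, the inequality $\|a+b\|^2\le(1+\delta)\|a\|^2+(1+1/\delta)\|b\|^2$ gives

$$\mathrm{cost}(Q,C)\le\mathrm{cost}(Q,c_Q)\le(1+\delta)\,\mathrm{cost}(Q,y_{j_Q})+\tfrac2\delta\,m_{j_Q}.$$

Rule (b) skips at most one cluster per cell, so the values $m_{j_Q}$ of these clusters sum to at most $\delta^2A$. Rule (c) skips at most $k$ clusters, so the same bound holds for them. Hence

$$\sum_{Q\text{ skipped}}\big(\mathrm{cost}(Q,C)-\mathrm{cost}(Q,y_{j_Q})\big)\le5\delta A+\delta J .$$

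The sets $V_M$ are disjoint and $\sum_i\rho_i=R-A$. Therefore

$$\sum_Mg_M\ge(A-J)-(5\delta A+\delta J)-(R-A),\qquad\sum_Mw_M\le R+J .$$

It follows that

$$\sum_M(g_M-3\delta w_M)\ge2A-J-R-\delta(5A+4J+3R).$$

The right side has expectation $\mathrm{gap}(Y,C)-\delta(5A+11\Phi+3\Gamma)$. The claim follows from $\Gamma\le2A+2\Phi$. ∎

### 3.2 One step of `CellSearch++`

The algorithm knows neither the pivots nor the sets $D_M$. We first show that `Prune` competes with any prescribed deletion, with a probability that does not depend on $k$.

**Lemma 8.** *Let $S$ be a set of at most $k+p$ centers, and let $D\subseteq S$ satisfy $|S\setminus D|=k$. Let $Z$ be the union of the cells, in $S$, of the centers of $D$, and let $W=\mathrm{cost}(Z,S\setminus D)$. With probability at least $(pK)^{-p}$, `Prune`$(Y,S)$ returns a solution of cost at most*

$$\mathrm{cost}(S\setminus D)+3\delta W .$$

The proof is in Appendix A.1.

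Next we compare the inserted points. For a test swap $M$, let $I_M$ be the tuple of its pivots in increasing order. For a tuple $I$ of indices, define two probabilities:

- $\pi(I)$ is the probability that Algorithm 2 draws $(j_1,\dots,j_s)=I$.
- $\pi^*(I)$ is the probability, over the pivots, that $I=I_M$ for some test swap $M$.

**Lemma 9.** *Every tuple $I$ satisfies $\displaystyle\pi(I)\ge\frac{\delta^{2p}}{2pk}\,\pi^*(I)$.*

*Proof.* Assume $\pi^*(I)>0$. Then $I$ has at most $p$ entries, which belong to different clusters and lie in a single cell $V_c$. For $I$ to occur, all its entries must be pivots, so

$$\pi^*(I)\le\prod_{j\in I}\frac1{|Q(j)|}.$$

By the construction of the test swaps, at least one of the following cases holds. In both, $A_c>0$.

**Case (1): $m_j>\delta^2A_c$ for all $j\in I$.** The cell $V_c$ is chosen with probability at least $1/(2k)$. Thus

$$\pi(I)\ge\frac1{2k}\cdot\frac1p\prod_{j\in I}\frac{d_j}{A_c}\ge\frac{\delta^{2p}}{2pk}\prod_{j\in I}\frac1{|Q(j)|}.$$

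**Case (2): $I=(j)$ and $m_j>\delta^2A/k$.** The cell $V_c$ is chosen with probability at least $A_c/(2A)$. Thus

$$\pi(I)\ge\frac{A_c}{2A}\cdot\frac1p\cdot\frac{d_j}{A_c}\ge\frac{\delta^2}{2pk}\cdot\frac1{|Q(j)|}.\qquad∎$$

We can now bound the progress of one step.

**Lemma 10.** *One step of `CellSearch++` on $(Y,C)$ decreases the cost, in expectation, by at least*

$$\frac{\mathrm{gap}(Y,C)-17\delta(A+\Phi)}{\Lambda k}.$$

*Proof.* Let $\gamma(I)$ be the expected decrease, given that the tuple $I$ is drawn. A step never increases the cost, so $\gamma(I)\ge0$.

Fix the pivots and a test swap $M$. Apply Lemma 8 with $S=C\cup\{y_j:j\in I_M\}$ and $D=D_M$. Then $S\setminus D=C_M$. Insertions only shrink cells, so $Z\subseteq V_M$. By Lemma 6,

$$\gamma(I_M)\ge(pK)^{-p}\,(g_M-3\delta w_M).$$

For fixed pivots, different test swaps have different tuples. Hence Lemma 9 shows that the expected decrease is

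$$\sum_I\pi(I)\gamma(I)\ \ge\ \frac{\delta^{2p}}{2pk}\sum_I\pi^*(I)\gamma(I)\ =\ \frac{\delta^{2p}}{2pk}\,\mathbf E\Big[\sum_M\gamma(I_M)\Big]\ \ge\ \frac1{\Lambda k}\,\mathbf E\Big[\sum_M(g_M-3\delta w_M)\Big].$$

Lemma 7 completes the proof. ∎

The algorithm cannot compute the gap, and the gap need not decrease from step to step. This is why each round stops at a random time.

**Corollary 11.** *Fix $Y$ and $C^\circ$. Let $C$ be obtained from $C^\circ$ by $\tau$ steps of `CellSearch++`, where $\tau$ is uniform in $\{0,\dots,\ell-1\}$. Then*

$$\mathbf E[\mathrm{gap}(Y,C)]\le18\delta\,\big(\mathrm{cost}_Y(C^\circ)+\Phi\big).$$

*Proof.* Consider a run of $\ell$ steps. The cost never exceeds $\mathrm{cost}_Y(C^\circ)$, and neither does the total decrease. Summing Lemma 10 over the steps gives

$$\frac{\ell}{\Lambda k}\Big(\mathbf E[\mathrm{gap}(Y,C)]-17\delta\big(\mathrm{cost}_Y(C^\circ)+\Phi\big)\Big)\le\mathrm{cost}_Y(C^\circ).$$

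Now use $\ell=\Lambda k/\delta$. ∎

### 3.3 Averaging over the rounds

We regard lists of $n$ vectors, such as $u_t=(u_{t,i})_i$ and $r_t=(r_{t,i})_i$, as single vectors in $\mathbb R^{nd}$.

Let $\Pi$ replace each entry of a list by the average of the entries in its cluster. Then $\Pi$ and $\Pi^\perp=\mathrm{Id}-\Pi$ are orthogonal projections. Put $e=\Pi^\perp P$ and $B=\mathrm{cost}_P(C^\circ)$, so that

$$\|e\|^2=OPT\le B .$$

For the pair $(Y_t,C_t)$, the quantities of Definition 3 are

$$A=\|r_t+u_t\|^2,\qquad\Phi=\|e+\Pi^\perp u_t\|^2,\qquad\Gamma=\|(r_t+u_t)-(e+\Pi^\perp u_t)\|^2.\tag{1}$$

The next two lemmas hold for every outcome of the random choices.

**Lemma 12.** *In every round, $\|u_t\|\le\sqrt B$ and $\|r_t\|\le3\sqrt B$. Moreover, $\mathrm{cost}_{Y_t}(C^\circ)\le4B$ and $\Phi\le4B$.*

*Proof.* Serve each displaced point by the center of $C^\circ$ that is nearest to the original point. The triangle inequality gives $\mathrm{cost}_{Y_t}(C^\circ)\le(\sqrt B+\|u_t\|)^2$.

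Local search does not increase the cost. Hence $\|r_t+u_t\|\le\sqrt B+\|u_t\|$, and so $\|r_t\|\le\sqrt B+2\|u_t\|$. Since $\delta\le1/3$,

$$\|u_{t+1}\|\le(1-3\delta)\|u_t\|+\delta\|r_t\|\le(1-\delta)\|u_t\|+\delta\sqrt B .$$

By induction, $\|u_t\|\le\sqrt B$. The other claims follow from the bounds above and from (1). ∎

**Lemma 13.** *We have*

$$\frac1T\sum_{t<T}\|r_t\|^2\le4\,OPT+\frac1T\sum_{t<T}\mathrm{gap}(Y_t,C_t)+73\delta B .$$

*Proof.* Fix a round, omit the index $t$, and write $v=\Pi^\perp u$. By (1),

$$\mathrm{gap}=\|r+u\|^2-4\|e+v\|^2+2\langle r+u,\,e+v\rangle .$$

Expand this using $\langle v,e\rangle=\langle u,e\rangle$ and $\langle u,v\rangle=\|v\|^2$:

$$\begin{aligned}
\mathrm{gap}&=\|r\|^2-4\|e\|^2+2\langle r,\,e+u+v\rangle-6\langle u,e\rangle+\|u\|^2-2\|v\|^2\\
&=\|r\|^2-4\|e\|^2+2\langle r-3u,\,e+u+v\rangle+7\|u\|^2+4\|v\|^2 .
\end{aligned}$$

Let $H=\mathrm{Id}+\Pi^\perp$. This operator is symmetric, with eigenvalues in $\{1,2\}$. Let $\Delta_t=u_{t+1}-u_t=\delta(r_t-3u_t)$. Dropping the two last squares gives

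$$\mathrm{gap}(Y_t,C_t)\ge\|r_t\|^2-4\,OPT+\tfrac2\delta\,\langle\Delta_t,\,e+Hu_t\rangle.\tag{2}$$

The last term nearly telescopes. Define $\Psi(u)=2\langle u,e\rangle+\langle u,Hu\rangle$. Then

$$2\langle\Delta_t,\,e+Hu_t\rangle=\Psi(u_{t+1})-\Psi(u_t)-\langle\Delta_t,H\Delta_t\rangle .$$

We have $\Psi(u_0)=0$. For every $u$, we also have $\Psi(u)\ge2\langle u,e\rangle+\|u\|^2\ge-\|e\|^2\ge-B$. Lemma 12 gives $\|\Delta_t\|\le6\delta\sqrt B$, so $\langle\Delta_t,H\Delta_t\rangle\le72\delta^2B$. As $T=1/\delta^2$,

$$\frac1T\sum_{t<T}\frac2\delta\langle\Delta_t,\,e+Hu_t\rangle\ge-\frac{B}{\delta T}-72\delta B=-73\delta B .$$

Averaging (2) over $t$ proves the lemma. ∎

Since $\mathrm{cost}_P(C_t)\le\|r_t\|^2$, Corollary 11 and Lemma 13 together yield Theorem 1. Appendix A.2 gives the calculation and the running time.

### 3.4 Concluding remarks

**Expectation versus high probability.** By Markov's inequality, one run has cost at most $(4+2\varepsilon)\,OPT$ with probability at least $\varepsilon/6$. The best of $\lceil(6/\varepsilon)\ln(1/\eta)\rceil$ independent runs therefore meets this bound with probability at least $1-\eta$.

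**The factor 9.** Theorem 1 does not conflict with the lower bound of [KMN+04]. That bound concerns solutions that are locally optimal for one fixed objective, whereas our objective changes between rounds.

**Running time.** We have not optimized the constants, and the parameters in the proof are far too large to be used literally. We do not know whether $f(\varepsilon)$ can be made polynomial in $1/\varepsilon$, or whether a ratio below $4$ is possible in $\widetilde O(ndk)$ time.

## References

- **[ACC+26]** A. Anand, M. Charikar, V. Cohen-Addad, R. Gao, F. Grandoni, E. Lee, A. Sharma, E. van Wijland. Spectral dual fitting for $k$-means. arXiv:2607.14654, 2026.
- **[AGK+04]** V. Arya, N. Garg, R. Khandekar, A. Meyerson, K. Munagala, V. Pandit. Local search heuristics for $k$-median and facility location problems. *SIAM J. Comput.*, 2004.
- **[AV07]** D. Arthur, S. Vassilvitskii. $k$-means++: The advantages of careful seeding. SODA 2007.
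- **[BCLP23]** L. Beretta, V. Cohen-Addad, S. Lattanzi, N. Parotsidis. Multi-swap $k$-means++. NeurIPS 2023. arXiv:2309.16384.
- **[BGH+26]** J. Byrka, Y. Guo, Y. S. Hu, S. Li, Y. Shin, P. Vajanopath, C. Wan, Z. Wang. Iterative randomized rounding for $k$-median in general and Euclidean metrics. arXiv:2610.31229, 2026.
- **[CCG+26]** M. Charikar, V. Cohen-Addad, R. Gao, F. Grandoni, E. Lee, E. van Wijland. A $(4+\epsilon)$-approximation for Euclidean $k$-means via non-monotone dual-fitting. 2026.
- **[CGPR20]** D. Choo, C. Grunau, J. Portmann, V. Rozhoň. $k$-means++: few more steps yield constant approximation. ICML 2020. arXiv:2002.07784.
- **[GT08]** A. Gupta, K. Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554, 2008.
- **[HFH+23]** J. Huang, Q. Feng, Z. Huang, J. Xu, J. Wang. Linear time algorithms for $k$-means with multi-swap local search. NeurIPS 2023.
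- **[JJLL25]** S. H.-C. Jiang, Y. Jin, J. Lou, P. Lu. Local search for clustering in almost-linear time. Preprint, 2025.
- **[KMN+04]** T. Kanungo, D. M. Mount, N. S. Netanyahu, C. D. Piatko, R. Silverman, A. Y. Wu. A local search approximation algorithm for $k$-means clustering. *Comput. Geom.* 28, 2004.
- **[LS19]** S. Lattanzi, C. Sohler. A better $k$-means++ algorithm via local search. ICML 2019.
- **[Zin03]** M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.

## A Missing proofs

### A.1 Proof of Lemma 8

In one iteration of `Prune`, each admissible choice of an $h$-element subset of $X$ has probability at least $p^{-1}K^{-h}$. An execution has at most $p$ iterations and deletes at most $p$ centers in total. Every possible execution therefore has probability at least $(pK)^{-p}$.

It suffices to exhibit one execution that ends with cost at most $\mathrm{cost}(S\setminus D)+3\delta W$. We use induction on $s=|D|$. The case $s=0$ is trivial. Let $s\ge1$, and let $X$ be the set computed in the first iteration.

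**Case (1): $X\cap D\ne\emptyset$.** Delete a single center $c\in X\cap D$, and apply the induction hypothesis to $S\setminus\{c\}$ and $D\setminus\{c\}$. The target solution $S\setminus D$ is unchanged. A point whose center was outside $D$ keeps that center. Hence the new set $Z$ is contained in the old one, and $W$ does not increase.

**Case (2): $X\cap D=\emptyset$.** Then $X\ne S$, so $|X|=K$. We find a suitable $s$-element subset of $X$ and delete it in a single iteration.

Let $L=\mathrm{cost}(S\setminus D)-\mathrm{cost}(S)$. Only the points of $Z$ contribute to $L$, so

$$W=L+\sum_{c\in D}A_c .$$

For $c\in D$, a point of $V_c$ loses at least as much from deleting all of $D$ as from deleting $c$ alone. Thus $\sum_{c\in D}\mathrm{loss}(c)\le L$, and the scores in $D$ sum to at most $L+\delta W$. No score in $X$ exceeds a score in $D$. Consequently,

$$\mathrm{score}(c)\le\sigma:=\frac{L+\delta W}{s}\qquad\text{for all }c\in X.\tag{3}$$

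For $c\in X$, let $\nu(c)$ be a center of $S\setminus\{c\}$ nearest to $c$. Form a graph on $X$ by joining $c$ to $\nu(c)$ whenever $\nu(c)\in X$. Every subgraph has at most as many edges as vertices, so it has a vertex of degree at most $2$. The graph is therefore $3$-colorable, and it has an independent set $X'$ with $|X'|\ge K/3\ge s$.

Let $D'$ be a uniformly random $s$-element subset of $X'$. Fix $c\in X'$ and condition on $c\in D'$. For $i\in V_c$, let $c'(i)$ be the center of $S\setminus\{c\}$ nearest to $y_i$, and let $d'_i=\|y_i-c'(i)\|^2\ge d_i$. By (3),

$$\sum_{i\in V_c}d'_i=\mathrm{loss}(c)+A_c\le\sigma/\delta .$$

If $c'(i)\notin D'$, then point $i$ pays $d'_i$ after $D'$ is deleted. Otherwise it can use $\nu(c)$, which lies outside $X'$ and so is not deleted. It then pays at most $9d'_i$, because

$$\|y_i-\nu(c)\|\le\|y_i-c\|+\|c-c'(i)\|\le2\|y_i-c\|+\|y_i-c'(i)\|\le3\sqrt{d'_i}.$$

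The conditional probability that $c'(i)\in D'$ is at most

$$\frac{s-1}{|X'|-1}\le\frac{3p}{K}=\frac{\delta^2}8 .$$

Hence the conditional expected increase in the cost of $V_c$ is at most

$$\mathrm{loss}(c)+\frac{\delta^2}{8}\sum_{i\in V_c}8d'_i\le(1+\delta)\,\sigma .$$

Exactly $s$ centers are deleted, and points outside their cells are unaffected. Using $L\le W$, we obtain

$$\mathbf E\big[\mathrm{cost}(S\setminus D')\big]-\mathrm{cost}(S)\le(1+\delta)(L+\delta W)\le L+3\delta W .$$

Some choice of $D'$ meets this bound, and `Prune` can delete that set by choosing $h=s$. ∎

### A.2 Proof of Theorem 1

Let $1/\delta=\lceil217\alpha/\varepsilon\rceil$, where $\alpha$ is the constant of Fact 4.

**Approximation ratio.** Condition on $C^\circ$, which fixes $B$. If we also condition on all rounds before $t$, then $Y_t$ is fixed. Corollary 11 and Lemma 12 give

$$\mathbf E[\mathrm{gap}(Y_t,C_t)]\le18\delta\,(4B+4B)=144\delta B .$$

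The returned solution $C$ satisfies

$$\mathrm{cost}_P(C)\le\frac1T\sum_{t<T}\mathrm{cost}_P(C_t)\le\frac1T\sum_{t<T}\|r_t\|^2 .$$

By Lemma 13,

$$\mathbf E[\mathrm{cost}_P(C)\mid C^\circ]\le4\,OPT+217\delta B .$$

Since $\mathbf E[B]\le\alpha\,OPT$, the expected cost is at most $(4+\varepsilon)\,OPT$.

**Running time.** For each point, we keep its squared distances to the current centers in a balanced search tree, as in [CGPR20]. Building the trees takes $O(nk(d+\log k))$ operations per round. The same bound covers updating $u_t$ and evaluating $\mathrm{cost}_P(C_t)$.

Inserting or deleting a center takes $O(n(d+\log k))$ operations. All cells, sampling probabilities and scores are determined by the two smallest entries of each tree. They and the set $X$ can be computed in $O(n\log k)$ operations. One step, including the undoing of a rejected swap, therefore takes $O(pn(d+\log k))$ operations.

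The number of steps of `CellSearch++` is at most

$$T\ell=\frac{\Lambda k}{\delta^3}=\frac2{\delta^4}\Big(\frac{24}{\delta^6}\Big)^{1/\delta}k=2^{O(\varepsilon^{-1}\log(2/\varepsilon))}\,k .$$

Adding the work for Fact 4 gives the stated bounds. ∎
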